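# A short proof that nonsymmetric Macdonald polynomials at $t=0$ are key positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaf proved that the nonsymmetric Macdonald polynomial $E_a(x;q,0)$ is a positive graded sum of Demazure characters. We give a short elementary proof. We let the basement of a Haglund–Haiman–Loehr filling vary, and show that crystal operators change it by a rule that does not depend on the shape. The Demazure characters that occur can then be read off from the basements of the lowest weight fillings.

## 1. Introduction

Let $a\in\mathbb N^n$. Write $E_a(x;q,t)$ for the type A nonsymmetric Macdonald polynomial and $\kappa_b$ for a key polynomial (Demazure character). Assaf [A, Theorem 4.7 of the arXiv version] proved that

$$E_a(x;q,0)=\sum_{S\in \mathrm{YKD}(a)}q^{\operatorname{maj}S}\,\kappa_{\operatorname{des}S},\tag{1}$$

where the sum is over Yamanouchi key tabloids. In particular, the key coefficients of $E_a(x;q,0)$ lie in $\mathbb N[q]$.

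**Known proofs.** I know of three.

* Assaf [A] uses her theory of weak dual equivalence. The larger cases of its local axioms are left to further case analysis or to a computer.
* Assaf and González [AG1] characterize Demazure crystals by six local axioms. They define crystal operators on tabloids, embed the result in tableau crystals using Kohnert diagrams, and verify the axioms. A further algorithm finds the key polynomial of each component. See [AG2] for an affine version, and [AG3, PW] for newer characterizations of Demazure crystals.
* Blasiak, Morse and Pun [BMP, §8] obtain a key expansion from the theory of generalized affine Demazure crystals, building on Sanderson's theorem [S] that $E_a(x;q,0)$ is an affine Demazure character.

Recently Mandelshtam, Niergarth and Singh [MNS] proved that permuted-basement Macdonald polynomials at $t=0$ are positive in Demazure atoms. For $E_a$ itself, this is weaker than key positivity.

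**What is new.** We prove an explicit key expansion for every $a$ (Theorem 1), in which the index of each key polynomial is found by counting letters. The proof, in Section 3, consists of a lemma about two letters, a standard string argument, and a short computation in Bruhat order.

Its only inputs are the Haglund–Haiman–Loehr formula, which [A] takes as the definition of $E_a$, and the textbook facts in §2.2. It uses no dual equivalence, no characterization of Demazure crystals, no affine theory and no computer check. It does not assume the crystal version of the Demazure character formula either.

Section 4 translates Theorem 1 into Assaf's notation and proves (1) term by term, without using any result of [A]. That section is not needed for positivity or for the explicit expansion.

**Credit for ideas.** Permuted basements are due to Ferreira and Alexandersson; see [Al]. Our operators are modelled on those of [AG1], but may change the basement. The rule that the basement obeys is the one known for right keys [LS2] and for initial directions of paths [Li, Lemma 5.3]. For multiline queues, [MNS] follow a similar statistic along crystal edges and compare with the $q=0$ component. Our shortcut is to make the comparison along a single path from the *lowest* element.

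## 2. Definitions and statement

### 2.1. Tabloids

The augmented diagram of $a$ has a cell in row $r$ and column $j$ whenever $1\le r\le n$ and $0\le j\le a_r$. **We identify this cell with the integer $r+jn$.** Column $0$ is the *basement*. Let $\ell(c)$ be the last cell in the row of $c$. Two cells *attack* if $0<|c-d|<n$.

A *triple* is $(c,d,c+n)$, where $d$ and $c+n$ are cells, $c<d<c+n$, and $\ell(d)<\ell(c+n)$. If $c$ is not a cell, its entry is taken to be $\infty$.

A *tabloid* of shape $a$ is a filling $T$ of the cells by $1,\dots,n$ such that

$$T(d)\notin[\,T(c+n),\,T(c)\,]\qquad\text{for every triple }(c,d,c+n).\tag{2}$$

Intervals are cyclic: if $k>m$, then $[k,m]$ consists of the values that are $\ge k$ or $\le m$. We use two immediate properties.

**(T1)** *Each attacking pair $c<d$ lies in exactly one triple.* The triple is $(c,d,c+n)$ if $\ell(c)>\ell(d)$, and $(d-n,c,d)$ otherwise. By (2), attacking cells have different entries.

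**(T2)** *If two attacking cells hold $i$ and $i+1$, and the third entry of their triple is neither of these, then $i$ is in the earlier cell.* Indeed, an interval that ends at $i+1$ and starts elsewhere contains $i$. An interval that starts at $i$ and ends elsewhere contains $i+1$.

By (T1), the basement is a permutation $\beta(T)=T(1)\cdots T(n)\in S_n$. The weight $\operatorname{wt}T\in\mathbb N^n$ counts the entries outside the basement. A *descent* is a cell whose entry is greater than that of its left neighbour. A descent in row $r$ and column $j$ contributes $a_r-j+1$ to $\operatorname{maj}T$.

When $\beta(T)=\mathrm{id}$, condition (2) says that $T$ is non-attacking and has no co-inversion triple [HHL, Lemma 3.6.3]. These are Assaf's semistandard key tabloids. At $t=0$, the formula [HHL, Theorem 3.5.1] therefore reads

$$E_a(x;q,0)=\sum_{T:\ \beta(T)=\mathrm{id}}q^{\operatorname{maj}T}x^{\operatorname{wt}T}.\tag{3}$$

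Let $\operatorname{word}(T)$ list the entries of columns $1,2,\dots$ in turn, each column in increasing order. Call $T$ *lowest* if, for every $i<n$, each suffix of this word has at least as many letters $i+1$ as letters $i$.

**Theorem 1.** *For every $a\in\mathbb N^n$,*

$$E_a(x;q,0)=\sum_{L}q^{\operatorname{maj}L}\,\kappa_{b(L)}.$$

*The sum is over the lowest tabloids $L$ of shape $a$, with any basement. The part $b(L)_r$ is the number of times the basement entry of row $r$ occurs in $\operatorname{word}(L)$.*

**Example.** For $a=(3,0,2)$ there are four lowest tabloids. Basement entries are in bold.

| row 1 | row 2 | row 3 | word | maj | $b(L)$ |
|---|---|---|---|---|---|
| **3** 3 3 3 | **1** | **2** 2 2 | 23 23 3 | 0 | (3,0,2) |
| **3** 3 3 3 | **1** | **2** 1 2 | 13 23 3 | 1 | (3,1,1) |
| **2** 2 1 3 | **1** | **3** 3 2 | 23 12 3 | 1 | (2,1,2) |
| **1** 1 3 3 | **2** | **3** 2 2 | 12 23 3 | 2 | (1,2,2) |

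Thus $E_{302}(x;q,0)=\kappa_{302}+q\kappa_{311}+q\kappa_{212}+q^2\kappa_{122}$. The last two coefficients agree with those computed in [A, §5].

### 2.2. Standard facts

**Key polynomials.** Permutations act on $\mathbb N^n$ by $(w\nu)_{w(r)}=\nu_r$. Put $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. For a partition $\nu$ and a reduced word $w=s_{i_1}\cdots s_{i_k}$, one defines $\kappa_{w\nu}=\pi_{i_1}\cdots\pi_{i_k}x^\nu$.

**Words.** In a word on $1,\dots,n$, treat $i$ as an opening bracket and $i+1$ as a closing bracket. The unmatched letters form a subword $(i+1)^{\varepsilon_i}\,i^{\varphi_i}$. The operator $e_i$ changes the last unmatched $i+1$ to $i$. Its partial inverse $f_i$ changes the first unmatched $i$ to $i+1$. The changed letter remains unmatched.

A word is *highest* if no $e_i$ applies, and *lowest* if no $f_i$ applies. The following fact is part of Robinson–Schensted theory [Lo, §5.5], where words are read in the opposite direction.

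**(W)** Each connected component under these operators has exactly one highest word and one lowest word. Their weights are a partition $\nu$ and its reverse $w_0\nu$. Two components with the same $\nu$ are isomorphic, by a weight-preserving bijection that commutes with the operators.

**Bruhat order.** Put $\sigma_i(v)=\min(v,s_iv)$. Thus $\sigma_i$ puts the values $i$ and $i+1$ in increasing order. The following facts come from [BB, Propositions 2.2.7, 2.3.4 and 2.5.1].

**(B1)** The map $\sigma_i$ preserves order. If $w<s_iw$, then $v\le s_iw\iff\sigma_i(v)\le w$.

**(B2)** Multiplication by the longest element $w_0$ reverses order.

**(B3)** Let $G$ be a standard parabolic subgroup, let $g\in G$, and let $u$ be minimal in $uG$. Then $vg\ge u\iff v\ge u$.

## 3. Proof of Theorem 1

Write $\varepsilon_i(T)$ for $\varepsilon_i(\operatorname{word}T)$.

**Lemma 2.** *The operators $e_i,f_i$ lift to mutually inverse partial operators on the tabloids of shape $a$. They are defined on $T$ exactly when they are defined on $\operatorname{word}(T)$, and they preserve $\operatorname{maj}$. Moreover:*

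1. *if $\varepsilon_i(T)=0$, then $\beta(T)<s_i\beta(T)$;*
2. *if $\varepsilon_i(T)=1$, then $\beta(e_iT)=\sigma_i\beta(T)$;*
3. *if $\varepsilon_i(T)\ge2$, then $\beta(e_iT)=\beta(T)$.*

*Proof.* Call a cell *active* if it holds $i$ or $i+1$. Call a triple active if all three of its cells are active. No three active cells attack one another. Hence two attacking active cells are consecutive in the increasing list of active cells. An active triple therefore consists of three consecutive active cells, and by (T1) two active triples share at most one cell.

Join two active cells if they lie in a common active triple, and call the connected components *blocks*. Each block is a run

$$c_0<c_1<\dots<c_{2k}\qquad(k\ge0)$$

of consecutive active cells, with $c_{2j}=c_0+jn$ and with alternating entries. Its *type* is $T(c_0)=T(c_{2k})$. The types of the blocks, in order, form the *block word*. By (T2):

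$(*)$ If cells of two different blocks attack, then these blocks form a factor $i,\,i+1$ of the block word.

Define $e_iT$ and $f_iT$ by applying the operator to the block word and *flipping* the block $P$ whose letter changes. To flip $P$ is to exchange $i$ and $i+1$ throughout it. The blocks depend only on the set of active cells, so the two operations are mutually inverse.

*The flip gives a tabloid with the same descents.* The block $P$ is unmatched both before and after the flip. By $(*)$, none of its cells attacks an active cell outside $P$.

Suppose that $c$ and $c+n$ are active and that at least one lies in $P$. We claim that $T(c+n)\le T(c)$ both before and after the flip. If an active cell lies between them, it attacks both, so all three lie in $P$ and $T(c)=T(c+n)$. Otherwise $c$ ends one block and $c+n$ begins the next. A descent at $c+n$ would then make $P$ matched. This proves the claim.

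A flip affects only comparisons between active cells, so the descents are unchanged. For the same reason, we need to check (2) only for triples that meet $P$ and have at least two active cells. An active triple inside $P$ still satisfies (2). If exactly two cells are active, they are the outer ones, because an attacking pair in $P$ lies only in an active triple. By the claim, the interval in (2) is then contained in $\{i,i+1\}$, so it misses the middle entry.

*The flip lifts the operator on words.* A block with $2k+1$ cells occupies $k+1$ columns. In $k$ of them it has both $i$ and $i+1$. In the remaining column it has one *lone* cell, whose entry is its type.

Cancel from $\operatorname{word}(T)$ each factor $i,\,i+1$ that comes from a single column. Cancel from the block word each pair of blocks whose lone cells share a column; by $(*)$, this is also a factor $i,\,i+1$. The same word in $i$ and $i+1$ remains in both cases, so the unmatched letters correspond. Flipping $P$ changes the set of entries only in the column of its lone cell, as required.

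*The basement.* The first two active cells lie in the basement and attack each other. If they read $i+1,\,i$, then by $(*)$ both lie in the first block. That block has type $i+1$ and so is unmatched. This proves (1).

The operator $e_i$ can change the basement only by $s_i$, and only if it flips the first block. In that case $\varepsilon_i(T)=1$, which proves (3). Statement (2) follows by applying (1) to $e_iT$. ∎

For a partition $\nu\in\mathbb N^n$, let $B_\nu$ be the set of tabloids of shape $\nu$ with $\operatorname{maj}=0$. The next lemma is a form of the classical formula for key polynomials [LS2, K, Li]. We include the usual string argument.

**Lemma 3.** *The map $\operatorname{word}$ identifies $B_\nu$ with a component of highest weight $\nu$. Its lowest element $M$ satisfies $\beta(M)\nu=w_0\nu$. For every $w\in S_n$,*

$$\kappa_{w\nu}=\sum_{U\in B_\nu,\ \beta(U)\le w}x^{\operatorname{wt}U}.\tag{4}$$

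*Proof.* In $B_\nu$, rows weakly decrease and columns have distinct entries. By induction on $r$, the only element with basement $\mathrm{id}$ is the tabloid $H$ whose row $r$ is filled with $r$. By Lemma 2(1), $H$ is the only highest element. Two elements with the same word are raised to $H$ by the same sequence of operators, so they are equal. This proves the first assertion.

Choose $y\in S_n$ with $y\nu=w_0\nu$ that is increasing on each set of rows of equal length. Filling row $r$ with $y(r)$ gives an element of $B_\nu$. Each of its columns has the form $\{k,\dots,n\}$, so it is the lowest element $M$.

Formula (4) holds for $w=\mathrm{id}$. Assume it for $w$, and let $s_iw>w$. Consider a maximal string $U_0,\dots,U_m$ with $U_j=f_i^jU_0$. By Lemma 2, $\beta(U_1)=\dots=\beta(U_m)$, and $\sigma_i\beta(U_j)=\beta(U_0)$ for all $j$. Now apply (B1).

If $\beta(U_0)\not\le w$, the string contributes nothing to the sum for $w$ or for $s_iw$. If $\beta(U_0)\le w$, the whole string contributes for $s_iw$, while either $U_0$ alone or the whole string contributes for $w$. The operator $\pi_i$ sends both $x^{\operatorname{wt}U_0}$ and $\sum_jx^{\operatorname{wt}U_j}$ to $\sum_jx^{\operatorname{wt}U_j}$. Hence (4) holds for $s_iw$. ∎

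*Proof of Theorem 1.* For each $\nu$ and each $U\in B_\nu$, fix a product $p_U$ of operators $e_i$ with $p_UM=U$. For a lowest tabloid $L$ of shape $a$ and weight $\gamma=w_0\nu$, put

$$[L]=\{p_UL:U\in B_\nu\}.$$

By (W) and Lemma 2, $p_UL$ is defined and has the weight of $U$ and the major index of $L$. Every tabloid of shape $a$ is uniquely of this form: its word determines $\nu$ and $U$, and undoing $p_U$ recovers $L$. By (3), it suffices to prove

$$\sum_{T\in[L],\ \beta(T)=\mathrm{id}}x^{\operatorname{wt}T}=\kappa_{b(L)}.\tag{5}$$

Put $z=\beta(L)$. The stabilizer $G$ of $\gamma$ is generated by the $s_i$ with $\gamma_i=\gamma_{i+1}$. For these $i$ we have $\varepsilon_i(L)=0$, so $z^{-1}$ is minimal in $z^{-1}G$ by Lemma 2(1). By Lemma 3, $\beta(M)=gw_0$ for some $g\in G$.

Fix $U$, and follow $p_U$ starting from $L$ and from $M$. By (W), the numbers $\varepsilon_i$ agree along the two paths. Lemma 2 therefore gives **one and the same** product $\sigma=\sigma_{i_k}\cdots\sigma_{i_1}$ with

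$$\beta(p_UL)=\sigma(z),\qquad\beta(U)=\sigma(gw_0).$$

Let $V=\{\mathrm{id},s_{i_k}\}\cdots\{\mathrm{id},s_{i_1}\}\subseteq S_n$. Since each $\sigma_i$ preserves order, induction on $k$ shows that $V$ is a lower order ideal and that $\sigma(u)$ is the minimum of $Vu$ for every $u$. Hence

$$\begin{aligned}
\beta(p_UL)=\mathrm{id}
&\iff z^{-1}\in V\\
&\iff v\ge z^{-1}\ \text{ for some }v\in V\\
&\iff vgw_0\le z^{-1}w_0\ \text{ for some }v\in V &&\text{by (B3), (B2)}\\
&\iff\beta(U)\le z^{-1}w_0.
\end{aligned}$$

By (4), the left side of (5) is $\kappa_{z^{-1}w_0\nu}=\kappa_{z^{-1}\gamma}$. Finally, $(z^{-1}\gamma)_r=\gamma_{z(r)}=b(L)_r$. ∎

## 4. Translation into Assaf's notation

We now show that the terms of Theorem 1 are exactly those of (1). We first recall the definitions of [A] in our notation. Put $N=|a|$.

A *standard key tabloid* $S$ is a bijective filling by $1,\dots,N$ of the diagram with column $0$ deleted, satisfying (2). As before, an absent left cell counts as $\infty$, so (T1) and (T2) still hold. Let $\operatorname{col}(S)=j_1\cdots j_N$, where $j_k$ is the column containing $k$. By (T2), $k$ lies in an earlier cell than $k+1$ if and only if $j_k\le j_{k+1}$.

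Consider the sequences $1\le t_1\le\dots\le t_N\le n$ such that

$$t_k<t_{k+1}\ \text{ if }j_k\le j_{k+1},\qquad t_k\le(\text{row of }k)\ \text{ if }j_k=1.\tag{6}$$

If there are none, $S$ is *virtual* and contributes zero. Otherwise the largest sequence is constant on each strictly decreasing run of $\operatorname{col}(S)$, and Assaf's recursion for $\operatorname{des}S$ computes its weight. The generating function of all the sequences is then, by definition, the fundamental slide polynomial $\mathfrak F_{\operatorname{des}S}$.

The involution $\psi_i$ acts on the three cells holding $i-1,i,i+1$. It does nothing if the middle cell holds $i$. Otherwise it swaps the entries of the outer cells if these cells are more than $n$ apart. If they are at most $n$ apart, it cycles the three entries so that $i$ is again not in the middle. A *class* is an orbit of the $\psi_i$.

Both $\kappa_b$ and $\mathfrak F_b$ equal $x^b$ plus monomials whose exponents strictly dominate $b$. So if a class has $\sum\mathfrak F_{\operatorname{des}S}=\kappa_b$, then exactly one of its elements has $\operatorname{des}S=b$. This is its *Yamanouchi* element, the one with least $\operatorname{des}$ in dominance order. (Assaf first prepends empty rows to remove virtual elements. This does not change the least element unless the whole class was virtual.)

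**Theorem 4.** *The classes that contain a non-virtual element are in bijection with the lowest tabloids $L$. On the class of $L$, the major index equals $\operatorname{maj}L$, and $\sum\mathfrak F_{\operatorname{des}S}=\kappa_{b(L)}$. Consequently (1) holds.*

*Proof.* **Step 1: $\psi_i$ preserves (2) and the descents, and acts on $j_{i-1}j_ij_{i+1}$ as the elementary Knuth move.**

A swap of consecutive values in cells more than $n$ apart affects no triple and no descent. In the cycling case, (T2) forces the three cells to read $(i,i+1,i-1)$ or $(i+1,i-1,i)$, and $\psi_i$ exchanges these patterns. By (2), the triple of the attacking pair that reads $i+1,\,i-1$ must have third entry $i$. So the three cells form a triple, and both patterns satisfy (2). Any other triple containing two of these cells contains the outer two, whose relative order is unchanged. Hence (2) and the descents are preserved.

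The map $\psi_i$ fixes $S$ exactly when $j_{i-1}j_ij_{i+1}$ is weakly increasing or strictly decreasing, that is, when no Knuth move applies. Otherwise this word has one strict descent, and $\psi_i$ moves it to the other position. If the three letters are distinct, $\psi_i$ swaps the largest and the smallest, which is the Knuth move. If two are equal, there are only two arrangements with one descent, and they differ by a Knuth move.

**Step 2: $\operatorname{col}(S)$ determines $S$.**

We use the cyclage idea of [LS1]. Suppose that $S\ne S'$ have the same word, and choose such a pair with $\operatorname{maj}S$ maximal. If the word is weakly increasing, each column holds consecutive values, and (T2) forces $S=S'$.

Otherwise its insertion tableau has at least two rows, so it is Knuth equivalent to a word with $j_1>1$. By Step 1 we may assume $j_1>1$. In both fillings, replace $1$ by $N+1$ and then subtract $1$ from every entry. This cyclic shift preserves (2), because the cell of $1$ lies in no triple involving $\infty$. That cell becomes a descent, and its right neighbour, if any, ceases to be one. We obtain two distinct fillings with the same word and with major index larger by one, a contradiction.

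**Step 3: standardization.**

Let $T$ be a filling with basement $\mathrm{id}$. Delete the basement and number the cells by increasing entry, numbering equal entries from the last cell to the first. Call the result $\operatorname{std}T$. For each pair of cells, this preserves whether the later cell has the strictly larger entry. It therefore preserves descents and condition (2) away from the basement.

If $T$ is a tabloid, (T1) forces $T(r+n)\le r$ for each nonempty row $r$. Given these bounds, column $1$ has no descents, and the triples that meet the basement impose the same conditions as the entries $\infty$ do. Thus $T$ is a tabloid if and only if these bounds hold and $\operatorname{std}T$ is a standard key tabloid. The tabloids with $\operatorname{std}T=S$ therefore correspond to the sequences (6), and

$$\sum_{\beta(T)=\mathrm{id},\ \operatorname{std}T=S}q^{\operatorname{maj}T}x^{\operatorname{wt}T}=q^{\operatorname{maj}S}\,\mathfrak F_{\operatorname{des}S}.\tag{7}$$

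**Step 4: matching the classes.**

The word $\operatorname{col}(\operatorname{std}T)$ lists, for $k=1,\dots,n$ in turn, the non-basement columns containing $k$, in decreasing order. We use the classical symmetry of RSK for $0$–$1$ matrices [F, Appendix A.4; vL]: two sequences of column sets have their words in the same component if and only if these transposed words are Knuth equivalent. By Steps 1 and 2, two tabloids with basement $\mathrm{id}$ standardize into the same class if and only if their words lie in the same component.

Different sets $[L]$ lie over different components. Indeed, suppose that $L$ and $L'$ have the same word. Then $p_HL$ and $p_HL'$ have the same word and are highest, so both have basement $\mathrm{id}$. They are equal by Step 2, and hence $L=L'$.

Thus the nonempty sets $\{T\in[L]:\beta(T)=\mathrm{id}\}$, one for each $L$, are exactly the nonempty preimages of classes under $\operatorname{std}$. Equations (5) and (7) complete the proof. ∎
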